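\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}

\title[Small diffusion and low frequency]{The principal eigenvalue of a
time-periodic parabolic operator with drift: small diffusion and low
frequency in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotics of the principal eigenvalue of
$\omega\partial_t-D\Delta-\nabla m\cdot\nabla+V$ on a torus of any dimension,
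as the diffusion rate $D$ and the frequency $\omega$ tend to zero. Up to
$o(1)$, it is the value of a deterministic control problem whose potential is
$V$ plus the sum of the positive eigenvalues of $\nabla^2m$. This holds with no
nondegeneracy assumption on $m$ when $\omega|\log D|^2\to0$. If the critical
sets of $m$ are totally disconnected, it holds when $\omega|\log D|\to0$, and
this range is optimal. We deduce that the drift creates a transition at
$\omega\asymp D$, described by optimal switching between critical points.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T^d=\R^d/2\pi\mathbb Z^d$, $d\ge1$. This paper concerns the eigenvalue
problem
\begin{equation}\label{eig}
\begin{cases}
\omega\partial_t\varphi-D\Delta\varphi-\nabla m\cdot\nabla\varphi+V\varphi
=\lambda(D,\omega)\varphi&\text{in }\T^d\times\R,\\
\varphi(x,t+1)=\varphi(x,t).
\end{cases}
\end{equation}
Here $D>0$ is the diffusion rate and $\omega>0$ is the frequency. The functions
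$m\in C^{2,1}(\T^d\times\R)$ and $V\in C(\T^d\times\R)$ have period $1$ in $t$.
We write $\lambda(D,\omega)$ for the principal eigenvalue, the unique one with
a positive eigenfunction \cite{Hess}. Its sign decides whether a rare
population with growth rate $-V$ grows or decays.

For a symmetric matrix $A$, let $A_+$ be its positive part, so that $\tr A_+$
is the sum of its positive eigenvalues. Set
\[
W:=V+\tr(\nabla^2m)_+,\qquad \Gamma_t:=\{x\in\T^d:\nabla m(x,t)=0\}.
\]

When the coefficients do not depend on $t$ and the critical points of $m$ are
nondegenerate, Chen and Lou \cite{CL} showed that the small diffusion limit is
the least value of $W$ at a critical point (together with boundary terms, since
they work with Neumann conditions). See also \cite{DM} for the corresponding
$\Gamma$-limit, and \cite{Kifer} for hyperbolic drifts that are not gradients.
For time-periodic coefficients, Liu, Lou, Peng and Zhou proved the following.

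\begin{Thm}[\cite{LLPZ}]\label{old}
Consider \eqref{eig} with $\omega=1$ on an interval, with Neumann conditions,
and let $\partial_xm$ never vanish at the endpoints. Suppose that
$\dot P=-\partial_xm(P,t)$ has finitely many periodic solutions, and that
$\partial_{xx}m\ne0$ along each of them. As $D\to0$, the principal eigenvalue
tends to the least time average of $W$ along these solutions and the two
endpoints. At an endpoint, $W$ means $V$ if $\partial_xm$ points outward and
$+\infty$ otherwise.
\end{Thm}

If instead one lets $\omega\to0$ first, the limit is governed by the critical
points of the frozen functions $m(\cdot,t)$. The two limits do not commute, so
one would like a description that is uniform in $(D,\omega)$. Without drift,
Liu and Lou \cite{LL} found one: the transition occurs at
$\omega\asymp\sqrt D$ and is described by a Hamilton--Jacobi equation. Their
analysis was continued for systems in \cite{Liu} and for nonperiodic media in
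\cite{LLW}. We know of no such description in the presence of drift, even for
$d=1$.

To state ours, define for $n\in\mathbb N$ and $\gamma\in H^1([0,n];\T^d)$
\begin{equation}\label{action}
\cA_n(\gamma):=\int_0^n\Big[\frac{|\omega\dot\gamma+\nabla m(\gamma,t)|^2}{4D}
+W(\gamma,t)\Big]\dd t .
\end{equation}
The sequence $\min\cA_n$, taken with free endpoints, is superadditive. We put
\begin{equation}\label{Lambda}
\Lambda(D,\omega):=\lim_{n\to\infty}\frac1n\min\cA_n=\sup_n\frac1n\min\cA_n .
\end{equation}
The main result is as follows.

\begin{Thm}\label{main}
Let $d\ge1$, and let $m$ and $V$ be arbitrary as above.

\noindent{\rm(i)} $\displaystyle\limsup_{(D,\omega)\to(0,0)}
\big[\lambda(D,\omega)-\Lambda(D,\omega)\big]\le0$.

\noindent{\rm(ii)} If $D\to0$ and $\omega|\log D|^2\to0$, then
\begin{equation}\label{formula}
\lambda(D,\omega)-\Lambda(D,\omega)\to0 .
\end{equation}

\noindent{\rm(iii)} If $\Gamma_t$ is totally disconnected for every $t$, then
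\eqref{formula} holds as $D\to0$ and $\omega|\log D|\to0$.
\end{Thm}

In part (ii) the critical sets may contain plateaus or Cantor sets, and they
may bifurcate infinitely often. Every power law $\omega=D^a$, $a>0$, is
covered. When $m\equiv0$, the number $\Lambda$ depends only on $\omega^2/D$,
and one recovers on the torus the transition of \cite{LL}.

\begin{remark}
By standard control theory, $\Lambda$ is the unique constant for which
\[
\omega\partial_tu+D|\nabla u|^2-\nabla m\cdot\nabla u=W-\Lambda
\]
has a periodic viscosity solution. The function $u=-\log\varphi$ solves the
same equation with right-hand side $V+D\Delta u-\lambda$. Thus Theorem
\ref{main} says that the second order term $D\Delta u$ can be replaced by the
explicit potential $\tr(\nabla^2m)_+$. We shall not use this interpretation.
\end{remark}

The range in part (iii) cannot be enlarged.

\begin{Thm}\label{sharp}
Let $d=1$ and $V\equiv0$. For every $\mu\in(0,1]$ there is a smooth $m$, with
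every $\Gamma_t$ finite, such that
\[
\liminf\big[\Lambda(D,\omega)-\lambda(D,\omega)\big]\ge\mu/10
\quad\text{as }(D,\omega)\to(0,0)\text{ with }\omega|\log D|\ge7\mu .
\]
\end{Thm}

We next compute the limit at the scale $\omega\asymp D$, which plays no special
role without drift. Assume that the critical set consists of finitely many
branches:
\begin{itemize}
\item[(H)] Every $\Gamma_t$ is finite. There are times
$0=t_0<\dots<t_J=1$ and, on each $[t_j,t_{j+1}]$, finitely many continuous
curves of finite length which, for $t_j<t<t_{j+1}$, are pairwise distinct and
make up $\Gamma_t$.
\end{itemize}
This holds, for example, for generic smooth $m$. Degenerate critical points
are allowed. The cost of a jump from $x$ to $y$ at time $t$ is the
Freidlin--Wentzell quasi-potential \cite{FW},
\[
U_t(x,y):=\frac12\inf_\sigma\int\Big[|\nabla m(\sigma,t)|\,|\dot\sigma|
+\nabla m(\sigma,t)\cdot\dot\sigma\Big],
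\]
where $\sigma$ ranges over Lipschitz curves from $x$ to $y$. For $d=1$ it is
the least total ascent of $m(\cdot,t)$ on the way from $x$ to $y$. An
\emph{itinerary} is a piecewise continuous curve $\gamma$ with
$\gamma(t)\in\Gamma_t$, having finitely many jumps in each bounded interval.

\begin{Thm}\label{switch}
Assume {\rm(H)}. If $D\to0$ and $\omega/D\to\vartheta\in[0,\infty)$, then
$\lambda(D,\omega)$ converges to
\[
\Lambda_0(\vartheta):=\inf_{n,\gamma}\frac1n\Big\{\int_0^nW(\gamma,t)\dd t
+\vartheta\sum_{0\le t<n}U_t\big(\gamma(t^-),\gamma(t^+)\big)\Big\},
\]
where $n\in\mathbb N$ and $\gamma$ is an $n$-periodic itinerary. The function
$\Lambda_0$ is concave and nondecreasing, and
$\Lambda_0(0)=\int_0^1\min_{\Gamma_t}W(\cdot,t)\dd t$.
\end{Thm}

As an illustration, take $d=1$, $m=\cos2x$ and $V=\sin(2\pi t)\cos x$. At the
minima of $m$ one has $W=4$, so it does not pay to stay there. At the two
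maxima one has $W=\pm\sin2\pi t$, and passing from one to the other costs
$2\vartheta$. With $k$ passages in $n$ periods, the least value of $\int W$ is
$-\min\{k,2n\}/\pi$. Hence
\[
\Lambda_0(\vartheta)=\min\{0,\ 4\vartheta-2/\pi\}.
\]
The population follows the seasons from one habitat to the other precisely
when $D$ exceeds about $2\pi\omega$. Beyond this threshold, faster diffusion
lowers the limiting eigenvalue.

\begin{remark}
Two problems are not solved here. The first is the limit $D\to0$ at fixed
frequency for $d\ge2$; Theorem \ref{sharp} shows that \eqref{formula} is not
the answer there. The second is the effect of a boundary. Even reflection
extends our results to Neumann conditions on a box when $\partial_\nu m=0$ on
its faces, but we do not treat the boundary layers in Theorem \ref{old}.
\end{remark}

The proofs rest on the following ideas.
\begin{itemize}
\item[(i)] We use the Feynman--Kac formula in place of the super- and
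sub-solutions of \cite{LLPZ}. For the upper bound, a linear feedback keeps the
diffusion near an optimal curve, at the price $\tr(\nabla^2m)_+$ per unit time.
This is an application of the usual variational inequality for exponential
functionals \cite{BD}.
\item[(ii)] The main difficulty is the lower bound. The cost of following a
curve and the cost of its instability are both of order one, and we must show
that they add. We subtract a Gaussian bridge from each sample path. This leaves
an admissible curve whose action involves only a few Gaussian variables.
Integrating over one of these variables then produces the instability cost,
through a volume estimate of the kind used by Bowen and Ruelle \cite{BR}.
\item[(iii)] That integration loses a factor $D^{-d/2}$, so it must be done on
time windows much longer than $|\log D|$. The energy identity for gradient
flows shows that paths which move appreciably during a window are negligible.
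This is where the restrictions on $\omega$ enter.
\end{itemize}

Theorems \ref{main}, \ref{sharp} and \ref{switch} are proved in Sections
\ref{S2}, \ref{S3} and \ref{S4}, respectively. The volume estimate is in the
Appendix.

\section{Proof of Theorem \ref{main}}\label{S2}

Let $D,\omega<1$. Fix $M\ge1$ bounding $|m|$, $|\partial_tm|$,
$\|\nabla^2m\|$, $|V|$ and $|W|$. The letter $C$ denotes constants depending
only on $d$ and $M$. We lift all functions to $\R^d$, and we reverse and
rescale time by writing
\[
\bar f(x,s):=f(x,-\omega s),\qquad b:=\nabla\bar m .
\]
Let $B$ be a standard Brownian motion, and let $X$ solve
\[
\mathrm dX_s=b(X_s,s)\dd s+\sqrt{2D}\dd B_s,\qquad X_0=x.
\]
By It\^o's formula for $W^{2,1}_p$ functions,
$\bar\varphi(X_s,s)\exp\big(\lambda s-\int_0^s\bar V(X_r,r)\dd r\big)$ is a
martingale. Since $\varphi$ lies between two positive constants,
\begin{equation}\label{FK}
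\lambda(D,\omega)=-\lim_{S\to\infty}\frac1S\log
\E_x\exp\Big(-\int_0^S\bar V(X_s,s)\dd s\Big)\quad\text{uniformly in }x.
\end{equation}

For $\eta\in H^1([0,S];\R^d)$ and $\theta\in[\frac12,1]$, define
\[
\cE_S(\eta):=\frac1{4D}\int_0^S|\dot\eta-b(\eta,s)|^2\dd s,\qquad
J_\theta(S):=\min_\eta\Big\{\theta\cE_S(\eta)+\int_0^S\bar W(\eta,s)\dd s\Big\}.
\]
The substitution $\eta(s)=\gamma(n-\omega s)$ gives
$\min\cA_n=\omega J_1(n/\omega)$. Solutions of $\dot\eta=b$ have zero action,
so $J_1$ is $M$-Lipschitz and $\Lambda=\lim_{S\to\infty}J_1(S)/S$. Comparison
with such a solution also shows that a minimizer for $J_\theta(S)$ satisfies
$\cE_S\le4MS$. Therefore
\begin{equation}\label{theta}
J_\theta(S)\ge J_1(S)-4M(1-\theta)S .
\end{equation}
Finally, $b\cdot\dot\eta=\frac{\mathrm d}{\mathrm ds}\bar m(\eta,s)
-\partial_s\bar m$ and $|\partial_s\bar m|\le M\omega$. Expanding the square in
$\cE_S$, we obtain the energy inequality
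\begin{equation}\label{energy}
\begin{split}
\cK_S(\eta)&:=\int_0^S\big(|\dot\eta|^2+|b(\eta,s)|^2\big)\dd s\\
&\le4D\cE_S(\eta)+2\big[\bar m(\eta(S),S)-\bar m(\eta(0),0)\big]+2M\omega S .
\end{split}
\end{equation}

\begin{prop}\label{upper}
$\limsup_{(D,\omega)\to(0,0)}[\lambda(D,\omega)-\Lambda(D,\omega)]\le0$.
\end{prop}

\begin{proof}
Fix $\delta\in(0,1)$. By mollification, choose a smooth periodic field
$Q(x,t)$ of nonnegative symmetric matrices with
$\|Q-(\nabla^2m)_+\|\le\delta^2$. Let $S\ge1/\omega$, and let $\eta$ be a
minimizer for $J_1(S)$. Write $A(s)=\nabla^2\bar m(\eta(s),s)$ and
$Q(s)=\bar Q(\eta(s),s)$. Below, $o(1)$ refers to $(D,\omega)\to(0,0)$ with
$\delta$ fixed, and is uniform in $S$.

\medskip\noindent{\bf Step 1.} We construct the controlled process. Put
$G:=2A_+-A+\delta I$, so that $G\ge\delta I$, and let
\[
\mathrm dY=-GY\dd s+\sqrt{2D}\dd B,\qquad Y_0=0.
\]
Then $Y$ is a centered Gaussian process. From
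$\frac{\mathrm d}{\mathrm ds}\E|Y|^2\le-2\delta\E|Y|^2+2dD$ we get
\begin{equation}\label{variance}
\E|Y|^2\le dD/\delta,\qquad \E|Y|^4\le3(dD/\delta)^2 .
\end{equation}
The process $\eta+Y$ has drift $b(\eta+Y,s)+v$, where
\[
v=\big[\dot\eta-b(\eta,s)\big]-(2A_++\delta I)Y-r,\qquad
r:=b(\eta+Y,s)-b(\eta,s)-AY .
\]
By Girsanov's theorem, the relative entropy of its law with respect to the law
of $X$ started at $x=\eta(0)$ is $\frac1{4D}\int_0^S\E|v|^2$. Jensen's
inequality gives
\begin{equation}\label{jensen}
-\log\E_xe^{-\int_0^S\bar V(X,s)\dd s}
\le\int_0^S\E\Big[\bar V(\eta+Y,s)+\frac{|v|^2}{4D}\Big]\dd s .
\end{equation}
By \eqref{variance} and the uniform continuity of $V$ and $\nabla^2m$,
\begin{equation}\label{errors}
\E\bar V(\eta+Y,s)=\bar V(\eta,s)+o(1),\qquad \E|r|^2=o(1)D .
\end{equation}

\medskip\noindent{\bf Step 2.} We estimate the cost of the feedback. Since $Y$
is centered and $A_+G=A_+^2+\delta A_+$,
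\[
\begin{split}
\E|v+r|^2&=|\dot\eta-b(\eta,s)|^2+4\E\langle A_+GY,Y\rangle+\delta^2\E|Y|^2\\
&\le|\dot\eta-b(\eta,s)|^2+4\E\langle QGY,Y\rangle+C\delta D .
\end{split}
\]
It\^o's formula gives
\[
\frac{\mathrm d}{\mathrm ds}\E\langle QY,Y\rangle
=\E\langle\dot QY,Y\rangle-2\E\langle QGY,Y\rangle+2D\tr Q .
\]
Integrate this, and use $Y_0=0$, $Q\ge0$ and \eqref{variance}:
\[
\frac1D\int_0^S\E\langle QGY,Y\rangle\dd s
\le\int_0^S\tr Q\dd s+\frac d{2\delta}\int_0^S\|\dot Q\|\dd s .
\]
Here $\|\dot Q\|\le C_\delta(|\dot\eta|+\omega)$, and \eqref{energy} gives
$\int_0^S|\dot\eta|^2\le C(D+\omega)S$. The last term is therefore $o(1)S$.
Consequently
\[
\frac1{4D}\int_0^S\E|v+r|^2\dd s
\le\cE_S(\eta)+\int_0^S\tr A_+\dd s+(C\delta+o(1))S\le(C+o(1))S .
\]
Now use $|v|^2\le(1+\delta)|v+r|^2+(1+1/\delta)|r|^2$ and \eqref{errors}. The
right-hand side of \eqref{jensen} is at most $J_1(S)+(C\delta+o(1))S$. By
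\eqref{FK}, $\lambda\le\Lambda+C\delta+o(1)$, and $\delta$ is arbitrary.
\end{proof}

The lower bound needs two lemmas. The first turns a sample path into an
admissible curve.

\begin{lemma}\label{bridge}
Let $0<\epsilon\le1/8$, and let $N,\delta>0$ satisfy
\begin{equation}\label{Ndelta}
8d\,\delta^2N^2e^{2MN}\le\epsilon .
\end{equation}
Let $A$ be symmetric with $\|A\|\le M$, put $\Sigma=\int_0^Ne^{2As}\dd s$, and
let $L$ be a multiple of $N$. There are independent standard Gaussian vectors
$\xi_1,\dots,\xi_{L/N}$ and a continuous process $Z$, independent of them and
vanishing at the multiples of $N$, such that
\begin{equation}\label{split}
\mathrm dB=\mathrm dZ-AZ\dd s+\psi\dd s,\qquad
\psi(s)=e^{A(kN-s)}\Sigma^{-1/2}\xi_k\ \text{ on }((k-1)N,kN).
\end{equation}
Set
\[
R:=\frac{1-2\epsilon}2\sum_k|\xi_k|^2+\frac{\delta^2}\epsilon\int_0^L|Z|^2\dd s,
\qquad\eta:=X-\sqrt{2D}\,Z .
\]
Then the following hold.

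\noindent{\rm(a)} $\E e^{(1+\epsilon)R}\le(2\epsilon^{-d/2})^{L/N}$.

\noindent{\rm(b)} $\mathbb P(\sup_{[0,L]}|Z|\ge z)\le C_NLe^{-z^2/C_N}$ for
$z>0$, where $C_N$ depends only on $N,d,M$.

\noindent{\rm(c)} The curve $\eta$ belongs to $H^1$ and agrees with $X$ at
$s=0$ and $s=L$. If $\|\nabla b(\cdot,s)-A\|\le\delta$ on the segment from
$X_s$ to $\eta(s)$ for every $s$, then $(1-3\epsilon)\cE_L(\eta)\le R$.
\end{lemma}

\begin{proof}
On $[0,N]$ put
\[
O_s=\int_0^se^{A(s-r)}\dd B_r,\qquad\xi_1=\Sigma^{-1/2}O_N,\qquad
Z_s=O_s-\int_0^se^{A(s-r)}\psi(r)\dd r .
\]
Then $Z_s=O_s-\E[O_s\,|\,\xi_1]$. Thus $Z$ is independent of $\xi_1$, vanishes
at $0$ and $N$, and satisfies \eqref{split}. Also
$\int_0^N|\psi|^2=|\xi_1|^2$. Repeat this on each block with the increments of
$B$ on that block; different blocks are then independent.

(a) We have $\sigma^2:=\E\int_0^N|Z|^2\le dN^2e^{2MN}$. Diagonalizing the
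covariance of $Z$ in $L^2(0,N)$ gives
$\E\exp(c\int_0^N|Z|^2)\le e^{2c\sigma^2}$ whenever $c\sigma^2\le1/4$. By
\eqref{Ndelta} this applies to $c=(1+\epsilon)\delta^2/\epsilon$, and the bound
is less than $2$. Moreover
$\E e^{(1+\epsilon)(1-2\epsilon)|\xi_1|^2/2}\le\epsilon^{-d/2}$. Independence
gives (a).

(b) Integration by parts gives $\sup_{[0,N]}|Z|\le C_N\sup_{[0,N]}|B|$. Take a
union bound over the blocks.

(c) By \eqref{split},
\[
\dot\eta-b(\eta,s)=\sqrt{2D}\,\psi+\big[b(X,s)-b(\eta,s)-A(X-\eta)\big].
\]
Under the stated hypothesis the bracket has norm at most $\delta\sqrt{2D}|Z|$.
Hence
\[
\cE_L(\eta)\le\frac{1+\epsilon}2\sum_k|\xi_k|^2
+\frac{\delta^2}\epsilon\int_0^L|Z|^2\dd s ,
\]
and $(1-3\epsilon)(1+\epsilon)\le1-2\epsilon$.
\end{proof}

In the rest of this section we allow the origin of time to be shifted
arbitrarily. All estimates are uniform with respect to this shift. The second
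lemma shows that motion requires energy.

\begin{lemma}\label{motion}
Let $\rho>0$, and let $\eta\in H^1([0,L];\R^d)$ reach distance $\rho/2$ from
$\eta(0)$. Then $\cK_L(\eta)\ge\rho^2/(4L)$. If every $\Gamma_t$ is totally
disconnected, there is $c_\rho>0$, depending only on $\rho$ and $m$, such that
$\cK_L(\eta)\ge c_\rho$ whenever $\omega L\le c_\rho$.
\end{lemma}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality. For the second, we claim
that for some $c>0$ and all $t$, every compact connected set of diameter in
$[\rho/2,\rho]$ contains a point where $|\nabla m(\cdot,t)|\ge3c$. Otherwise,
by periodicity and compactness in the Hausdorff metric, some $\Gamma_t$ would
contain a connected set with more than one point.

Apply the claim to the arc of $\eta$ up to its first exit from the ball
$B_{\rho/2}(\eta(0))$. It contains a point $y$ with $|b(y,0)|\ge3c$. Put
$r=\min\{c/M,\rho/4\}$. If $\omega L$ is small, then $|b|\ge c$ on
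$B_r(y)\times[0,L]$. The curve has length at least $r$ inside $B_r(y)$, so
$\cK_L(\eta)\ge2\int|b||\dot\eta|\ge2cr$.
\end{proof}

\begin{prop}\label{lower}
In the regimes of Theorem \ref{main}{\rm(ii)} and {\rm(iii)},
$\liminf[\lambda(D,\omega)-\Lambda(D,\omega)]\ge0$.
\end{prop}

\begin{proof}
{\bf Step 1.} We choose the parameters. Fix $\epsilon\in(0,1/8]$ and put
$\theta=1-4\epsilon$. Choose an integer $N$ with
$2\epsilon^{-d/2}\le e^{\epsilon N}$. Next choose $\delta>0$ satisfying
\eqref{Ndelta} and $5d^2\delta\le\epsilon$, and small enough in terms of $N,d,M$
for Step 4. Let $L$ be the least multiple of $N$ with
$L\ge d|\log D|/\epsilon$, and set
\[
\kappa:=\epsilon\min\Big\{\frac1{4D},\frac1{2M\omega}\Big\}.
\]
In both regimes $\omega L\to0$. By uniform continuity we can fix $\rho\in(0,1)$
so that, far enough along the regime, for every $x$ and
$A:=\nabla^2\bar m(x,0)$,
\begin{equation}\label{frozen}
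\|\nabla b(y,s)-A\|\le\delta,\qquad
\bar W(y,s)-\bar V(y',s)\le\tr A_++\epsilon
\end{equation}
for all $y,y'\in B_{2\rho}(x)$ and $s\in[0,L]$.

We have $\kappa/L^2\to\infty$ in regime (ii), and $\kappa/L\to\infty$ in regime
(iii). So in both cases Lemma \ref{motion} gives
\begin{equation}\label{penalty}
\frac\kappa L\inf\Big\{\cK_L(\eta):\sup_{[0,L]}|\eta-\eta(0)|\ge\rho/2\Big\}
\longrightarrow\infty .
\end{equation}

\medskip\noindent{\bf Step 2.} We reduce the proof to one window. Let $G(x,y)$
be the minimum of $\theta\cE_L(\eta)+\int_0^L\bar W(\eta,s)\dd s$ over curves
from $x$ to $y$. Define
\[
\Phi:=G(X_0,X_L)-\int_0^L\bar V(X_s,s)\dd s
-2\kappa\big[\bar m(X_L,L)-\bar m(X_0,0)\big].
\]
We shall prove that eventually
\begin{equation}\label{window}
\E_xe^\Phi\le e^{6\epsilon L}\quad\text{for all }x
\text{ and all shifts of time}.
\end{equation}

Assume this, let $S$ be a multiple of $L$, and let $\Phi_k$ be the variable
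$\Phi$ for the $k$th window. The minimizing curves of consecutive windows can
be joined, so the terms $G$ sum to at least $J_\theta(S)$. The terms in
$\bar m$ telescope. Hence
\[
-\int_0^S\bar V(X_s,s)\dd s\le\sum_k\Phi_k-J_\theta(S)+4\kappa M .
\]
By the Markov property and \eqref{window},
$\E_x\exp\sum_k\Phi_k\le e^{6\epsilon S}$. Letting $S\to\infty$ and using
\eqref{FK} and \eqref{theta}, we obtain $\lambda\ge\Lambda-(16M+6)\epsilon$.
Since $\epsilon$ is arbitrary, it remains to prove \eqref{window}.

By \eqref{energy} and the choice of $\kappa$, every curve $\eta$ from $X_0$ to
$X_L$ satisfies
\begin{equation}\label{competitor}
\Phi\le(1-3\epsilon)\cE_L(\eta)+\int_0^L\big[\bar W(\eta,s)-\bar V(X,s)\big]\dd s
-\kappa\cK_L(\eta)+\epsilon L .
\end{equation}
We use two such curves. Lemma \ref{bridge} with the parameters $(A,N,\delta)$
gives $(Z,R,\eta)$. The same lemma with the parameters $(0,h,M)$ gives
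$(Z^0,R^0,\eta^0)$; here $1/h$ is a fixed integer, so large that
\eqref{Ndelta} holds for $(h,M)$. For $\eta^0$ the hypothesis of Lemma
\ref{bridge}(c) always holds. Thus
\begin{equation}\label{crude}
\Phi\le R^0+(2M+1)L-\kappa\cK_L(\eta^0),\qquad
\E e^{(1+\epsilon)R^0}\le e^{C_\epsilon L}.
\end{equation}

\medskip\noindent{\bf Step 3.} We discard two events. Let $\mathcal B_1$ be the
event that $\sqrt{2D}\max\{|Z|,|Z^0|\}$ reaches $\rho/2$ on $[0,L]$. By Lemma
\ref{bridge}(b), its probability is at most $e^{-c/D}$ for some $c>0$ and all
small $D$. Since $L=O(|\log D|)$, H\"older's inequality and \eqref{crude} give
$\E_x[e^\Phi;\mathcal B_1]\le1$ eventually.

Let $\mathcal B_2$ be the event that $\mathcal B_1$ fails and $X$ leaves
$B_\rho(x)$ during $[0,L]$. On this event $\eta^0$ reaches distance $\rho/2$
from $x$. By \eqref{penalty} and \eqref{crude},
$\E_x[e^\Phi;\mathcal B_2]\le1$ eventually.

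\medskip\noindent{\bf Step 4.} We estimate the main contribution. Outside
$\mathcal B_1\cup\mathcal B_2$, the event
\[
\mathcal G:=\{X_s\in B_\rho(x)\text{ for all }s\in[0,L]\}
\]
holds, and $\eta$ stays in $B_{2\rho}(x)$. There \eqref{frozen},
\eqref{competitor} and Lemma \ref{bridge}(c) give
\begin{equation}\label{fine}
\Phi\le R+L(\tr A_++2\epsilon).
\end{equation}

Condition on $Z$ and on $\xi_2,\dots,\xi_{L/N}$. By \eqref{split}, this fixes
the increments of $B$ after time $N$. Let $\Xi\subset\R^d$ be the set of values
of $\xi_1$ for which $\mathcal G$ holds. Take $\xi,\xi'\in\Xi$, and let $z$ be
the difference of the two corresponding paths. By \eqref{split} and
\eqref{frozen}, on $[0,N]$ we have
\[
\dot z=(A+E(s))z+\sqrt{2D}\,e^{A(N-s)}\Sigma^{-1/2}(\xi-\xi'),\qquad
z(0)=0,\quad\|E\|\le\delta .
\]
Gronwall's inequality gives $|z|\le C_N\sqrt D\,|\xi-\xi'|$. By variation of
constants,
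\[
\big|z(N)-\sqrt{2D}\,\Sigma^{1/2}(\xi-\xi')\big|
\le C_N\delta\sqrt D\,|\xi-\xi'| .
\]
Now $\Sigma^{1/2}\ge\sqrt Ne^{-MN}I$. So, if $\delta$ is small in terms of
$N,d,M$, the map $\xi_1\mapsto X_N$ is injective on $\Xi$, and its inverse has
Lipschitz constant at most $C_ND^{-1/2}$.

The image of this map consists of points from which the path stays in
$B_\rho(x)$ during $[N,L]$. Lemma \ref{volume} bounds the measure of the set of
these points. Since $5d^2\delta\le\epsilon$, we get
\[
|\Xi|\le C_ND^{-d/2}\exp\big(-L\tr A_++\epsilon L\big).
\]
The density of $\xi_1$, multiplied by $e^{(1-2\epsilon)|\xi_1|^2/2}$, is at
most $1$. Integrate first in $\xi_1$, and then apply Lemma \ref{bridge}(a) to
the remaining terms of $R$:
\[
\E_x[e^R;\mathcal G]\le(2\epsilon^{-d/2})^{L/N}C_ND^{-d/2}
e^{-L\tr A_++\epsilon L}\le C_Ne^{-L\tr A_++3\epsilon L}.
\]
Together with \eqref{fine} and Step 3, this gives
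$\E_xe^\Phi\le2+C_Ne^{5\epsilon L}$. As $L\to\infty$, \eqref{window} follows.
\end{proof}

Theorem \ref{main} follows from Propositions \ref{upper} and \ref{lower}.

\section{Proof of Theorem \ref{sharp}}\label{S3}

The mechanism is the delayed loss of stability at a pitchfork bifurcation; see
\cite{BG} for its interaction with noise. When $\omega|\log D|$ is not small, a
population concentrated at an equilibrium has no time to spread during a short
unstable season.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $c$ be smooth and $1$-periodic, with $0\le c\le1$, $c=0$ on $[0,0.8]$ and
$c=1$ on $[0.85,0.95]$. Define
\[
m(x,t)=\mu\Big[\cos x-\tfrac12c(-t)(1+\cos x)^2\Big].
\]
Since $V\equiv0$, we have $\lambda\equiv0$ and $W\ge0$. With $\tau=\omega s$,
\[
b=-\mu\sin x\,\big[1-c(\tau)(1+\cos x)\big],\qquad
\partial_xb=\mu\big[-\cos x+c(\tau)(\cos x+\cos2x)\big].
\]
Thus each $\Gamma_t$ is finite and $|\partial_xb|\le3\mu$. Also $\bar W=\mu$ at
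$x=\pi$, and $\bar W=\mu$ at $x=0$ when $c=1$.

Consider a solution of $\dot x=b$ for $0\le\tau\le1$, and put
$y=\log|\tan(x/2)|\in[-\infty,\infty]$. Unless $x$ is constantly $0$ or $\pi$,
\[
\omega\frac{\mathrm dy}{\mathrm d\tau}=\mu\big[-1+c(\tau)(1+\cos x)\big].
\]
The right-hand side equals $-\mu$ on $[0,0.8]$, and it never exceeds $\mu$.
There are two cases.
\begin{itemize}
\item If $y\le0$ at $\tau=0.2$, then $y\le-0.4\mu/\omega$ on $[0.8,1]$. So $x$
is close to $0$ on $[0.85,0.95]$.
\item If $y>0$ at $\tau=0.2$, then $y\ge0.1\mu/\omega$ on $[0,0.1]$. So $x$ is
close to $\pi$ there.
\end{itemize}
In both cases $\int_0^1\bar W\dd\tau\ge\mu/10-o(1)$ as $\omega\to0$, uniformly
over all solutions.

Now let $\eta$ be any curve on $[0,1/\omega]$ with
$\omega\cE_{1/\omega}(\eta)\le1$. Then
$\int|\dot\eta-b|\dd s\le2\sqrt D/\omega$. By Gronwall's inequality, its
distance from the solution with the same initial point is at most
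\[
2\omega^{-1}\sqrt D\,e^{3\mu/\omega}\le2\omega^{-1}e^{-\mu/(2\omega)}
\longrightarrow0,
\]
where we used $\omega|\log D|\ge7\mu$. Every other curve has $\cA_1\ge1$. Hence
$\min\cA_1\ge\mu/10-o(1)$, and $\Lambda\ge\min\cA_1$ by \eqref{Lambda}.
\end{proof}

\section{Proof of Theorem \ref{switch}}\label{S4}

By Theorem \ref{main}(ii), it suffices to find the limit of $\Lambda$. The
argument follows the classical treatment of phase transitions \cite{Modica},
and its version for slowly driven gradient flows in \cite{AR}. Write
\[
\cA_n(\gamma)=\frac\omega D\,\cF_\omega(\gamma)+\int_0^nW(\gamma,t)\dd t,\qquad
\cF_\omega(\gamma):=\frac1{4\omega}\int_0^n
|\omega\dot\gamma+\nabla m(\gamma,t)|^2\dd t .
\]

\begin{proof}[Proof of Theorem \ref{switch}]
The function $\Lambda_0$ is an infimum of nondecreasing affine functions, so it
is concave and nondecreasing. The formula for $\Lambda_0(0)$ follows from (H),
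by choosing the best branch on each interval of a fine partition.

\medskip\noindent{\bf Step 1.} We show that
$\limsup\Lambda\le\Lambda_0(\vartheta)$. Fix an $n$-periodic itinerary $\gamma$
and $\epsilon>0$. By (H), its continuous pieces have finite length. We
approximate it by continuous $n$-periodic curves $\gamma_\omega$.

Let $t_*$ be a jump time. Take a curve which is almost optimal for
$U_{t_*}(\gamma(t_*^-),\gamma(t_*^+))$, and parametrize it with speed
$|\nabla m(\cdot,t_*)|+\epsilon'$. For small $\epsilon'>0$ this gives a
Lipschitz curve $\sigma$ on some interval $[0,\ell]$ with
\[
\frac14\int_0^\ell|\dot\sigma+\nabla m(\sigma,t_*)|^2
\le U_{t_*}\big(\gamma(t_*^-),\gamma(t_*^+)\big)+\epsilon .
\]
On $[t_*,t_*+\omega\ell]$, let $\gamma_\omega(t)$ be $\sigma((t-t_*)/\omega)$
plus an affine correction of size $o(1)$, chosen so that it ends at
$\gamma(t_*+\omega\ell)$. Its contribution to $\cF_\omega$ converges to the
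left-hand side above.

On the remaining intervals, let $\gamma_\omega$ interpolate $\gamma$ affinely,
with steps of length between $\omega/2$ and $\omega$. Let $l_i$ be the length
of $\gamma$ on the $i$th step. There
$\omega|\dot\gamma_\omega|\le2l_i$, and
$|\nabla m(\gamma_\omega,t)|\le M|\gamma_\omega-\gamma|\le2Ml_i$. So these
intervals contribute at most $C\sum l_i^2$ to $\cF_\omega$. This tends to zero,
because $\sum l_i$ is bounded and $\max l_i\to0$.

Also $\int W(\gamma_\omega,t)\to\int W(\gamma,t)$. Since $\gamma_\omega$ is
$n$-periodic, $\Lambda\le\cA_n(\gamma_\omega)/n$. Let $\epsilon\to0$ and take
the infimum over $n$ and $\gamma$.

\medskip\noindent{\bf Step 2.} We establish compactness of minimizers. Fix $n$
and a sequence $(D_k,\omega_k)$ in the given regime. Let $\gamma_k$ minimize
$\cA_n$. Pass to a subsequence along which $\cA_n(\gamma_k)$ tends to its lower
limit. By \eqref{energy},
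\begin{equation}\label{bounds}
\int_0^n\big(\omega_k^2|\dot\gamma_k|^2+|\nabla m(\gamma_k,t)|^2\big)\dd t
\le Cn(D_k+\omega_k).
\end{equation}
We may therefore assume that $\nabla m(\gamma_k(t),t)\to0$ for almost every
$t$. If $\vartheta=0$, Fatou's lemma with $n=1$ now gives
$\liminf\Lambda\ge\Lambda_0(0)$, and the proof is complete.

Assume $\vartheta>0$. Then \eqref{bounds} shows that
$\int_0^n|\nabla m(\gamma_k,t)||\dot\gamma_k|\dd t$ is bounded. Call the times
in $\{t_j\}+\mathbb Z$ \emph{exceptional}, and consider a compact interval
containing none of them. Choose $r>0$ so that the closed tubes of radius $2r$
around the branches are disjoint on this interval. Outside the tubes of radius
$r$ we have $|\nabla m|\ge c>0$.

To pass from one tube of radius $r$ to another, $\gamma_k$ must cross a shell
of width $r$. By \eqref{bounds} this takes time $o(1)$, during which the
branches hardly move. So each passage contributes at least $cr/2$ to
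$\int|\nabla m||\dot\gamma_k|$, and the number of passages is bounded. Along a
subsequence, the passage times converge and the order of the tubes visited is
fixed. A diagonal argument gives $\gamma_k\to\gamma$ almost everywhere on
$[0,n]$. The limit $\gamma$ follows the branches, and its jumps can accumulate
only at exceptional times.

\medskip\noindent{\bf Step 3.} We bound the cost of a jump from below. Fix
$t_*\in(0,n)$ and $\epsilon>0$. Let $a<t_*<a'$ be times at which $\gamma_k$
converges to $\gamma$. We claim that, if $a'-a$ is small enough,
\begin{equation}\label{jump}
\liminf_{k\to\infty}\frac1{4\omega_k}\int_a^{a'}
|\omega_k\dot\gamma_k+\nabla m(\gamma_k,t)|^2\dd t
\ge U_{t_*}\big(\gamma(a),\gamma(a')\big)-\epsilon .
\end{equation}
The integral on the left, with its prefactor, is at least
$\frac12\int_a^{a'}(|\nabla m||\dot\gamma_k|+\nabla m\cdot\dot\gamma_k)\dd t$.
Moreover
\[
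U_{t_*}(x,y)=\tfrac12\big[d_*(x,y)+m(y,t_*)-m(x,t_*)\big],\qquad
d_*(x,y):=\inf_\sigma\int|\nabla m(\sigma,t_*)||\dot\sigma| .
\]
First,
\[
\int_a^{a'}\nabla m\cdot\dot\gamma_k\dd t
=m(\gamma_k(a'),t_*)-m(\gamma_k(a),t_*)+O(a'-a).
\]
Second, surround the finitely many points of $\Gamma_{t_*}$ by disjoint balls
of small radius $r$. Outside these balls,
$|\nabla m(\cdot,t)|\ge(1-r)|\nabla m(\cdot,t_*)|$ for $t$ close to $t_*$. For
each ball in turn, replace the part of $\gamma_k$ between its first and last
visits by a chord. Each chord has $d_*$-length at most $2Mr^2$. Therefore
\[
\int_a^{a'}|\nabla m||\dot\gamma_k|\dd t
\ge(1-r)\,d_*\big(\gamma_k(a),\gamma_k(a')\big)-2Mr^2\,\#\Gamma_{t_*}.
\]
Choosing $r$ small, and then $a'-a$ small, proves \eqref{jump}.

\medskip\noindent{\bf Step 4.} We conclude. Around each exceptional time
$t_*\in(0,n)$ choose $a<t_*<a'$ as in Step 3. Modify $\gamma$ so that it
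follows the branch through $\gamma(a)$ on $[a,t_*)$, and the branch through
$\gamma(a')$ on $(t_*,a']$. Near $0$ and $n$, make the corresponding one-sided
modifications. This gives an itinerary $\tilde\gamma$ on $[0,n]$ with finitely
many jumps.

Apply \eqref{jump} on the intervals $[a,a']$, and on arbitrarily short disjoint
intervals around the other jumps of $\tilde\gamma$. The branches and $U_{t_*}$
are continuous, and $\int W(\gamma_k,t)\to\int W(\gamma,t)$. So, for any
$\epsilon>0$, the intervals can be chosen so short that
\[
\lim_{k\to\infty}\cA_n(\gamma_k)\ge\int_0^nW(\tilde\gamma,t)\dd t
+\vartheta\sum_{0<t<n}U_t\big(\tilde\gamma(t^-),\tilde\gamma(t^+)\big)-\epsilon .
\]
Extending $\tilde\gamma$ with period $n$ adds at most one jump per period.
Hence the right-hand side is at least
$n\Lambda_0(\vartheta)-\vartheta\max U-\epsilon$. By \eqref{Lambda},
\[
\liminf\Lambda\ge\Lambda_0(\vartheta)-\frac{\vartheta\max U}n .
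\]
Letting $n\to\infty$ completes the proof.
\end{proof}

\appendix
\section{A volume estimate for trajectories confined to a ball}

\begin{lemma}\label{volume}
Let $A$ be a symmetric $d\times d$ matrix, and let $\mathcal O$ be an open ball
of radius at most $1$. Let $f:\R^d\times[0,\tau]\to\R^d$ and $\nabla f$ be
bounded and continuous, with $\|\nabla f-A\|\le\delta$ on
$\mathcal O\times[0,\tau]$ for some $\delta>0$. Given a continuous path $w$
with $w(0)=0$, let $\mathcal U$ be the set of $y$ for which the solution of
\[
x_y(s)=y+\int_0^sf(x_y(r),r)\dd r+w(s)
\]
stays in $\mathcal O$ on $[0,\tau]$. Then
\[
|\mathcal U|\le2^d\exp\big(-\tau(\tr A_+-5d^2\delta)\big).
\]
\end{lemma}

\begin{proof}
One of the $d+1$ intervals $(3j\delta,3(j+1)\delta)$, $0\le j\le d$, contains
no eigenvalue of $A$. Call it $(\sigma,\sigma+3\delta)$. Let $F^+$ be spanned
by the eigenvectors with eigenvalue at least $\sigma+3\delta$, and let $F^-$ be
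its orthogonal complement. Then
\[
\tr(A|_{F^+})\ge\tr A_+-3d^2\delta .
\]
If $F^+=\{0\}$, the lemma follows from $|\mathcal O|\le2^d$. So assume
$F^+\neq\{0\}$, and write $z=z^++z^-$ with $z^\pm\in F^\pm$.

Let $z$ be a nonzero solution of $\dot z=(A+E(s))z$ with $\|E\|\le\delta$. At
any time when $|z^+|=|z^-|$,
\[
\frac12\frac{\mathrm d}{\mathrm ds}\big(|z^+|^2-|z^-|^2\big)
\ge3\delta|z^+|^2-\delta|z|^2=\delta|z^+|^2>0 .
\]
Hence $z(0)\in F^+$ implies $|z^-|<|z^+|$ on $[0,\tau]$.

The set $\mathcal U$ is open. Fix a slice of $\mathcal U$ parallel to $F^+$.
Since $\mathcal O$ is convex, the difference of two trajectories starting in
the slice solves an equation of the above form. So $y\mapsto x_y(\tau)^+$ is
injective on the slice.

The same argument applies to the variational equation. Thus the differential of
$y\mapsto x_y(s)$ maps $F^+$ onto the graph of a linear map $F^+\to F^-$ of
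norm at most $1$. The differential $H(s)$ of $y\mapsto x_y(s)^+$ on $F^+$
therefore satisfies $\dot H=(A|_{F^+}+E')H$ with $\|E'\|\le2\delta$. By
Liouville's formula,
\[
\det H(\tau)\ge\exp\big(\tau(\tr(A|_{F^+})-2d\delta)\big)
\ge\exp\big(\tau(\tr A_+-5d^2\delta)\big).
\]
The image of the slice lies in a ball of radius $1$ in $F^+$. The change of
variables formula bounds the measure of the slice, and integration over $F^-$
gives the result.
\end{proof}

\end{document}
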